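\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amssymb,geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\ta}{\tilde a}
\newcommand{\tb}{\tilde b}
\newcommand{\one}[1]{\mathbf{1}_{#1}}
\DeclareMathOperator{\supp}{supp}

\title[The supercritical NLW outside a ball]{The exact range of powers for quasiradial solutions of the supercritical defocusing NLW outside a ball}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the defocusing wave equation with nonlinearity $|u|^{p-1}u$, $p>1+\frac4{n-2}$, in the exterior of a ball of $\R^n$, $n\ge3$, with Dirichlet conditions. D'Ancona proved global existence for small nonradial perturbations of large radial data when $p>n+3$. We find the exact range: all small smooth perturbations have global continuous solutions if and only if $p>\frac{n-3}2$ or $p$ is an odd integer. We also prove global existence and scattering for perturbations which are small at the critical Sobolev regularity. This holds for every supercritical power if $n\le10$, and fails for some powers in every dimension $n\ge11$. The tools are a Morawetz estimate, a composition estimate adapted to the boundary, and the focusing of a singularity created where the solution changes sign.
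\end{abstract}

\maketitle

\section{Introduction}

Let $n\ge3$, $p>1$ and $f(u)=|u|^{p-1}u$; data and solutions are always real valued. The Cauchy problem for the defocusing equation $\square u+f(u)=0$ on $\R\times\R^n$ has a critical power and a critical regularity,
\[
p_{cr}=1+\frac4{n-2},\qquad s_c=\frac n2-\frac2{p-1}.
\]
For $p\le p_{cr}$ the problem is globally solvable in the energy space (see \cite{SS94} for $p=p_{cr}$). In the \emph{supercritical} range $p>p_{cr}$, that is $s_c>1$, smooth solutions are now known to blow up in several cases, for instance when $n=6$, $p=7$ \cite{CIP}; see also \cite{SWZ}.

A radial function of finite energy is bounded away from the origin. Hence radial solutions of the mixed problem
\begin{equation}\label{eq:pb}
\square u+f(u)=0\ \text{ on }\R\times\Omega,\qquad u|_{\partial\Omega}=0,\qquad \Omega=\{x\in\R^n:|x|>1\},
\end{equation}
are global for every $p$. D'Ancona \cite[Theorem 1.5]{DA} proved that this property is stable: if $p>n+3$, small nonradial perturbations in $H^{N+1}\times H^N$, $N\ge\frac52n$, of radial data have global solutions. His hypotheses also include $p>N$, compatibility conditions, and weighted decay of the radial data. The later work on \eqref{eq:pb} known to us concerns radial solutions; see \cite{Xu} and the references there, and \cite{DY} for the focusing sign. Here we determine for which powers the stability holds.

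Let $\Lambda$ be the square root of the Dirichlet operator $-\Delta$ on $\Omega$. We write $u[t]=(u(t),u_t(t))$, and $\dot\HH^s$ for the space with norm $\|\Lambda^su_0\|_{L^2}+\|\Lambda^{s-1}u_1\|_{L^2}$. For $p>p_{cr}$ we fix the exponents
\begin{equation}\label{eq:table}
\renewcommand{\arraystretch}{1.5}
\begin{array}{c|cccc}
&\nu&(a,b)&(q,\rho)&s^*\\\hline
p>2&1&\bigl(p,\frac{2np}{(n-2)p-2}\bigr)&\bigl(p,\frac{np(p-1)}{p+1}\bigr)&p+\frac32\\
p\le2&\frac12&a=b=\frac{2(n+1)}{n-1}&q=\rho=\frac{(n+1)(p-1)}2&p+1+\frac1{n+1}
\end{array}
\end{equation}
(the second line occurs only if $n\ge7$), and we set
\[
\HH^s=\dot\HH^\nu\cap\dot\HH^s,\qquad Z(I)=L^q(I;L^\rho(\Omega)).
\]
The norm of $Z$ is scale invariant. A \emph{strong solution} of \eqref{eq:pb} on $I$ is a solution $v$ of the Duhamel equation with $v[\cdot]\in C(I;\dot\HH^\nu)$ and $v\in L^aL^b\cap Z$ locally in time. We say that $v$ \emph{scatters} in $\HH^s$ if $v[t]$ approaches in $\HH^s$, as $t\to\pm\infty$, solutions of the linear Dirichlet problem.

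About radial solutions we need only the following bound.

\begin{proposition}\label{pro:rad}
Let $p>p_{cr}$ and let $u$ be a radial solution of \eqref{eq:pb} with $u[\cdot]\in C(I;\dot\HH^1)$. Then the energy $E=\frac12\|\nabla_{t,x}u\|_{L^2}^2+\frac1{p+1}\|u\|_{L^{p+1}}^{p+1}$ is conserved, and
\[
\|u\|_{L^\infty(I\times\Omega)}+\|u\|_{Z(I)}\le C(n,p)E^{1/2}.
\]
\end{proposition}

Our main existence result reads as follows.

\begin{theorem}\label{the:main}
Let $n\ge3$ and $p>p_{cr}$. Assume that
\begin{equation}\label{eq:H}
\text{either }\ n\le10,\qquad\text{or }\ p>2\ \text{ and }\ s_c<p+\tfrac32 .
\end{equation}
Let $u[0]\in\HH^{s_c}$ be radial. Then there is $\epsilon>0$ such that all data with $\|v[0]-u[0]\|_{\HH^{s_c}}<\epsilon$ have a unique global strong solution $v$. It belongs to $Z(\R)$, and $\sup_t\|v[t]-u[t]\|_{\HH^{s_c}}\to0$ as $v[0]\to u[0]$ in $\HH^{s_c}$.

If $v[0]\in\HH^s$ with $s_c\le s<s^*$, then $v[\cdot]$ is continuous and bounded in $\HH^s$, and $v$ scatters in $\HH^s$. If also $s>\frac n2$, then $v$ is continuous and bounded on $\R\times\overline\Omega$.
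\end{theorem}

If $p>p_{cr}$ and $p>\frac{n-3}2$, then $p>2$ and $s_c<\frac n2<s^*$, so the whole theorem applies. This covers all supercritical powers when $n\le6$. It also contains the theorem of \cite{DA}. Indeed, for $N<p$ the nonlinear compatibility conditions reduce to the linear ones, since $f$ vanishes to order $p$ at $0$, and we may take $s=N+1$.

Odd powers need no restriction on the dimension. As in \cite{DA}, data in $H^{N+1}(\Omega)\times H^N(\Omega)$ satisfy the \emph{compatibility conditions of order $N$} if the functions $\partial_t^jv(0)$, computed formally from the equation, lie in $H^1_0(\Omega)$ for $0\le j\le N$.

\begin{theorem}\label{the:odd}
Let $n\ge3$, let $p>p_{cr}$ be an odd integer, and let $N\ge n+2$. Let $u[0]$ be radial and satisfy the compatibility conditions of order $N$. Then there is $\epsilon>0$ such that all data satisfying the same conditions, with $\|v[0]-u[0]\|_{H^{N+1}\times H^N}<\epsilon$, have a global solution $v\in\bigcap_{k=0}^{N+1}C^k(\R;H^{N+1-k})$. This solution is bounded and scatters in $\dot\HH^1$.
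\end{theorem}

For the remaining powers even local existence fails, and already for tiny data.

\begin{theorem}\label{the:neg}
Let $1<p\le\frac{n-3}2$, with $p$ not an odd integer, and let $B\subset\Omega$ be an open ball. There are $x_*\in B$ and data in $C_c^\infty(B)^2$, as small as we wish in any given $C^K$ norm, with the following properties.
\begin{enumerate}
\item[(i)] There is no continuous distributional solution in any neighbourhood of $(0,x_*)$ in $\{t\ge0\}$. If $p<\frac{n-3}2$, there is no bounded one.
\item[(ii)] If $s_c\ge p+\frac32$, there is no strong solution with $v[\cdot]\in C([0,T];\HH^{s_c})$, for any $T>0$.
\end{enumerate}
Both properties persist if the data are modified outside $B$.
\end{theorem}

Taking $B$ disjoint from the support of the radial data, we obtain the exact range.

\begin{corollary}\label{cor:iff}
Let $n\ge3$, $p>p_{cr}$, and let $u[0]\in C_c^\infty(\Omega)^2$ be radial. The following are equivalent.
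\begin{enumerate}
\item[(a)] For some $N$ and $\epsilon>0$, all $v[0]\in C_c^\infty(\Omega)^2$ with $\|v[0]-u[0]\|_{H^{N+1}\times H^N}<\epsilon$ have a global continuous solution.
\item[(b)] $p>\frac{n-3}2$, or $p$ is an odd integer.
\end{enumerate}
\end{corollary}

\begin{remark}
By Theorem \ref{the:neg}(ii), condition \eqref{eq:H} is necessary for Theorem \ref{the:main} whenever $p\ge2$ is not an odd integer. In particular that theorem fails for $p=\frac52$ and every $n\ge11$. The smallness condition cannot be weakened in general either: for $n=6$, $p=7$, rescaled translates of the solution of \cite{CIP} blow up inside $\Omega$ from data arbitrarily small in $\HH^s$, $1\le s<s_c$.

We do not decide whether Theorem \ref{the:main} extends to $n\ge11$, $p<2$, $s_c<p+\frac32$. For odd $p$ with $s_c\ge p+\frac32$ we treat only high regularity. For $p=\frac{n-3}2$ we do not decide whether the discontinuous solutions are bounded.
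\end{remark}

As in \cite{DA}, we perturb the radial solution by means of Strichartz estimates. In place of the Penrose transform we use a Morawetz identity with a bounded multiplier (compare \cite{MS}), which needs no weights. We then control the high frequencies of $v$ itself and only the low frequencies of $v-u$, in the spirit of Tao's frequency envelopes \cite{Tao}. The low frequency estimate for $p\le2$ is that of Lindblad and Sogge \cite{LS}.

The high frequencies require a bound for up to $p+\frac12$ derivatives of $f(v)$ in $L^2$. That such a gain over $p$ derivatives is possible goes back to Bourdaud and Meyer \cite{BM} and Kateb \cite{Ka}. It was brought to evolution equations by Pineau and Taylor \cite{PT}, who found the highest admissible regularity for heat and Schr\"odinger equations and discuss the wave equation heuristically. We prove a scale invariant version adapted to the Dirichlet condition.

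Zeros of the solution are known to limit its regularity \cite{CDW,PT}, and Theorem \ref{the:neg}(ii) is a wave analogue of \cite[Theorem 1.3]{PT}. The new point in (i) is to make the solution vanish \emph{exactly} on a piece of an incoming light cone. This creates a singularity $|t+r-1|^{p+1}$, which loses $\frac{n-1}2$ derivatives on reaching the vertex. The passage to instantaneous failure through a sum of rescaled data follows Lebeau \cite{Le}.

Section \ref{sec:lin} collects the linear theory, and Section \ref{sec:nl} contains the composition estimate and the local theory. Proposition \ref{pro:rad} is proved in Section \ref{sec:rad}, Theorems \ref{the:main} and \ref{the:odd} in Section \ref{sec:quasi}, and Theorem \ref{the:neg} in Section \ref{sec:neg}.

\section{Linear theory}\label{sec:lin}

We write $\|\cdot\|_r$ for $L^r$ norms in space. In Sections \ref{sec:lin}--\ref{sec:quasi}, $\lambda$ and $\mu$ range over $1,2,4,\dots$. Fix a smooth $\varphi$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$, and put
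\[
P_{\le\lambda}=\varphi(\Lambda/\lambda),\qquad P_1=P_{\le1},\qquad P_\lambda=P_{\le\lambda}-P_{\le\lambda/2}\quad(\lambda\ge2).
\]
The Dirichlet heat kernel is dominated by the free one. Therefore the Sobolev inequalities hold for $\Lambda$, and (see \cite[\S\S3--4]{KVZ}) smooth dyadic multipliers are uniformly bounded on $L^r$, $1<r<\infty$, with
\begin{equation}\label{eq:LP}
\|P_{\le\lambda}g\|_{r'}\lesssim\lambda^{\frac nr-\frac n{r'}}\|g\|_r\quad(r\le r'\le\infty),\qquad
\|g\|_r^2\lesssim\sum_\lambda\|P_\lambda g\|_r^2\quad(2\le r<\infty).
\end{equation}
Let $\mathcal E$ be Stein's extension operator from $\Omega$ to $\R^n$, and let $H^{s,r}$ be the Bessel potential spaces on $\R^n$. Then
\begin{equation}\label{eq:ext}
\|\mathcal EP_\lambda g\|_{H^{s,r}}\lesssim\lambda^s\|P_\lambda g\|_r,\qquad s\ge0,\quad 1<r<\infty .
\end{equation}
For even integers $s$ this is elliptic regularity, and the other cases follow by interpolation.

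Put $(\ta,\tb)=(1,2)$ if $p>2$, and $\ta=\tb=\frac{2(n+1)}{n+3}$ if $p\le2$. In both lines of \eqref{eq:table} we have $2<a\le q$, $2<b<\rho$, and
\begin{equation}\label{eq:rel}
\frac1a+\frac nb=\frac n2-\nu,\qquad\frac1q+\frac n\rho=\frac n2-s_c,\qquad
\frac{p-1}q+\frac1a=\frac1{\ta},\qquad\frac{p-1}\rho+\frac1b=\frac1{\tb}.
\end{equation}
Moreover $s^*=\nu+\sigma$, where $\sigma=p+1/\tb$.

The global Strichartz estimates outside a strictly convex obstacle \cite{SmS,Bu,Me} state that
\[
\|e^{it\Lambda}g\|_{L^aL^{b_0}}\lesssim\bigl\|\Lambda^{\frac{n+1}{(n-1)a}}g\bigr\|_2,\qquad a>2,\quad\frac2a+\frac{n-1}{b_0}=\frac{n-1}2 .
\]
For $p>2$ we combine them with Sobolev embedding and Minkowski's inequality, and for $p\le2$ with duality and the Christ--Kiselev lemma. We obtain, for solutions of the Dirichlet problem on any interval $I\ni t_0$,
\begin{equation}\label{eq:str}
\|w\|_{S(I)}:=\|w\|_{L^a_IL^b}+\sup_I\|w[t]\|_{\dot\HH^\nu}\lesssim\|w[t_0]\|_{\dot\HH^\nu}+\|\square w\|_{L^{\ta}_IL^{\tb}} .
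\end{equation}

For a positive weight $\omega(\lambda)$, let $\|v\|_{X_\omega}$, $\|v\|_{Y_\omega}$, $\|F\|_{W_\omega}$ and $\|v[t]\|_\omega$ be the $\ell^2$ norms of the sequences
\[
\omega(\lambda)\|P_\lambda v\|_S,\qquad\omega(\lambda)\|P_\lambda v\|_{L^aL^b},\qquad\omega(\lambda)\|P_\lambda F\|_{L^{\ta}L^{\tb}},\qquad\omega(\lambda)\|P_\lambda v[t]\|_{\dot\HH^\nu}.
\]
For $\omega=\lambda^{s-\nu}$, $s\ge\nu$, the last norm is equivalent to that of $\HH^s$. We put $\omega_c=\lambda^{s_c-\nu}$. Applying \eqref{eq:str} to each $P_\lambda v$ gives
\begin{equation}\label{eq:strw}
\|v\|_{X_\omega}\lesssim\|v[t_0]\|_\omega+\|\square v\|_{W_\omega}.
\end{equation}
By Sobolev embedding and interpolation, $S$ controls the space $L^qL^{b_1}$ with $\frac1q+\frac n{b_1}=\frac n2-\nu$. Hence \eqref{eq:LP} and \eqref{eq:rel} give
\begin{equation}\label{eq:Z}
\|P_{\le\mu}v\|_Z\lesssim\mu^{s_c-\nu}\|v\|_S,\qquad\|v\|_Z\lesssim\|v\|_{X_{\omega_c}}.
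\end{equation}

\section{Nonlinear estimates and local theory}\label{sec:nl}

We begin by cutting $f(G)$ off near the zeros of $G$, with a threshold that varies from point to point.

\begin{lemma}\label{lem:cut}
Let $p>1$, $1<\tb\le2\le b<\rho\le\infty$ and $\frac{p-1}\rho+\frac1b=\frac1{\tb}$. Assume $\sigma=p+1/\tb\ge2$, and fix an even integer $m>\sigma$. Let $G\in C^\infty(\R^n)$ have all its derivatives, of order zero included, in $L^b\cap L^\rho$. For $0<\ell\le1$ there is a smooth function $\theta$ with $\supp\theta\subset\{G\ne0\}$ and
\begin{equation}\label{eq:cut}
\|(1-\theta)f(G)\|_{\tb}+\ell^m\|\nabla^m(\theta f(G))\|_{\tb}\lesssim
\|G\|_\rho^{p-1}\Bigl(\ell^\sigma\|G\|_{H^{\sigma,b}}+\sum_{\sigma<j\le m+n}\ell^j\|\nabla^jG\|_b\Bigr).
\end{equation}
If $b=\tb=2$, $\rho=\infty$ and $\sigma<2$, the same holds with $H^2$ in place of $H^{\sigma,b}$.
\end{lemma}

\begin{proof}
Put $d_j=\ell^j|\nabla^jG|$ for $1\le j<m$, and
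\[
d_m(x)=\ell^m\sup_{B(x,4\ell)}|\nabla^mG|,\qquad H(x)=\sum_{j=1}^m\ell^j\sup_{B(x,2\ell)}|\nabla^jG|,\qquad
R_j=|G|^p\min\Bigl\{1,\frac{d_j}{|G|}\Bigr\}^{m/j}.
\]
Let $\theta$ be the convolution of the indicator of $U=\{|G|>3H\}$ with a standard mollifier supported in $B(0,\ell)$, so that $|\nabla^j\theta|\lesssim\ell^{-j}$.

A point $x\in\supp\theta$ is at distance less than $2\ell$ from some $x'\in U$. Hence
\[
|G(x)|\ge|G(x')|-2H(x')>H(x')\ge\ell^j|\nabla^jG(x)|,\qquad 1\le j\le m .
\]
In particular $G(x)\ne0$. By the chain rule and Young's inequality, at such a point $\ell^j|\nabla^jf(G)|\lesssim|G|^p$ for $j\le m$, and $\ell^m|\nabla^mf(G)|\lesssim\sum R_j$.

A point $x\in\supp(1-\theta)$ is at distance less than $2\ell$ from some $x'\notin U$. By Taylor's formula $|G(x)|\le5H(x')\lesssim\sum d_j(x)$, whence $|G|^p\lesssim\sum R_j$ at $x$. It follows that the left side of \eqref{eq:cut} is at most $C\sum_{j=1}^m\|R_j\|_{\tb}$.

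If $j>\sigma$, we use $R_j\le|G|^{p-1}d_j$ and H\"older's inequality. For $j=m$ we also use $\|d_m\|_b\lesssim\sum_{i=m}^{m+n}\ell^i\|\nabla^iG\|_b$, which is Sobolev's inequality on balls of radius $5\ell$.

For smaller $j$ we need the Gagliardo--Nirenberg inequality \cite{BrM}
\begin{equation}\label{eq:GN}
\|\nabla^jG\|_{r_j}\lesssim\|G\|_\rho^{1-j/\sigma}\|G\|_{H^{\sigma,b}}^{j/\sigma},\qquad\frac1{r_j}=\frac{1-j/\sigma}\rho+\frac{j/\sigma}b,\quad1\le j\le\sigma .
\end{equation}
If $2\le j\le\sigma$, then $\sigma/j<p$ and $R_j\le|G|^{p-\sigma/j}d_j^{\sigma/j}$. Thus $\|R_j\|_{\tb}\lesssim\ell^\sigma\|G\|_\rho^{p-1}\|G\|_{H^{\sigma,b}}$.

There remains $j=1$. Let $\Phi(z)=\int_0^z(1+y^2)^{-(m-p)\tb/2}dy$. Since $(m-p)\tb>1$, both $\Phi$ and $z\Phi'$ are bounded. With $z_k=G/(\ell\partial_kG)$ we have
\[
R_1^{\tb}\lesssim\ell^{p\tb}\sum_{k=1}^n|\partial_kG|^{p\tb}\Phi'(z_k).
\]
The function $|\partial_kG|^{p\tb}\Phi(z_k)$, set equal to $0$ where $\partial_kG=0$, is $C^1$ and integrable. Since $\partial_kz_k=\ell^{-1}-z_k\partial_k^2G/\partial_kG$, its $x_k$ derivative is
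\[
\ell^{-1}|\partial_kG|^{p\tb}\Phi'(z_k)+O\bigl(|\partial_kG|^{p\tb-1}|\partial_k^2G|\bigr).
\]
This derivative has integral zero, and $p\tb+1=\sigma\tb$. By \eqref{eq:GN} with $j=1,2$ we get
\[
\|R_1\|_{\tb}^{\tb}\lesssim\ell^{\sigma\tb}\int|\nabla G|^{p\tb-1}|\nabla^2G|\,dx\lesssim\bigl(\ell^\sigma\|G\|_\rho^{p-1}\|G\|_{H^{\sigma,b}}\bigr)^{\tb}.
\]
In the exceptional case $\sigma<2$ we have $1<2p-1<2$, and we bound the last integral by $\|\nabla G\|_{4p-2}^{2p-1}\|\nabla^2G\|_2\lesssim\|G\|_\infty^{2p-2}\|G\|_{H^{2p-1}}\|G\|_{H^2}$.
\end{proof}

\begin{proposition}\label{pro:comp}
Let the exponents be those of Section \ref{sec:lin}, with $\sigma\ge2$. For $g\in L^b\cap L^\rho(\Omega)$,
\begin{equation}\label{eq:comp}
\|P_\mu f(g)\|_{\tb}\lesssim\|g\|_\rho^{p-1}\sum_\lambda\min\{1,\lambda/\mu\}^\sigma\|P_\lambda g\|_b .
\end{equation}
On $\R^n$, with the Euclidean projections, \eqref{eq:comp} holds with $b=\tb=2$, $\rho=\infty$, $\sigma=p+\frac12$ for every $p\ge\frac32$. For $1<p<\frac32$ one has instead $\|P_\mu f(g)\|_2\lesssim\mu^{-p-1/2}\|g\|_\infty^{p-1}\|g\|_{H^2}$.
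\end{proposition}

\begin{proof}
H\"older's inequality settles the case $\mu=1$, and also gives
\[
\|f(g)-f(P_{\le\mu}g)\|_{\tb}\lesssim\|g\|_\rho^{p-1}\sum_{\lambda>\mu}\|P_\lambda g\|_b .
\]
For $\mu\ge2$, apply Lemma \ref{lem:cut} to $G=\mathcal EP_{\le\mu}g$ with $\ell=1/\mu$. By \eqref{eq:ext}, the right side of \eqref{eq:cut} is bounded by that of \eqref{eq:comp}. Since $G=0$ on $\partial\Omega$, the function $F=\theta f(G)$ vanishes near $\partial\Omega$. Therefore $\Lambda^mF=(-\Delta)^{m/2}F$ on $\Omega$, and $\|P_\mu F\|_{\tb}\lesssim\mu^{-m}\|\nabla^mF\|_{\tb}$. This proves \eqref{eq:comp}. On $\R^n$ the argument is the same, with $G=P_{\le\mu}g$.
\end{proof}

Assume \eqref{eq:H} for the rest of this section. Then
\[
\sigma\ge2,\qquad\nu<s_c<s^*.
\]
Indeed, if $n\le10$ then $p>\frac32$ and $s_c\le5-\frac2{p-1}$. This is less than $p+\frac32$ for all $p$, and at most $p+1$ for $p\le2$.

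Call a weight \emph{admissible} if, for some $\kappa>0$,
\[
(\mu/\lambda)^\kappa\le\omega(\mu)/\omega(\lambda)\le(\mu/\lambda)^{\sigma-\kappa}\qquad\text{for }\lambda\le\mu .
\]
The weights $\lambda^{s-\nu}$, $\nu<s<s^*$, are admissible. From \eqref{eq:comp}, H\"older's inequality in time and Schur's test we obtain
\begin{equation}\label{eq:tame}
\|f(v)\|_{W_\omega}\lesssim_\kappa\|v\|_Z^{p-1}\|v\|_{Y_\omega}.
\end{equation}
For differences we use only the following consequence of \eqref{eq:rel}:
\begin{equation}\label{eq:diff}
\|f(v)-f(\tilde v)\|_{L^{\ta}L^{\tb}}\lesssim(\|v\|_Z+\|\tilde v\|_Z)^{p-1}\|v-\tilde v\|_{L^aL^b}.
\end{equation}

\begin{proposition}[Local theory]\label{pro:loc}
Data $v[0]\in\HH^{s_c}$ have a unique maximal strong solution $v$, on an open interval $I$, and $v[\cdot]\in C(I;\HH^{s_c})$. Suppose $0\in J\subset I$ and $\|v\|_{Z(J)}\le K$. Then, for every admissible $\omega$,
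\begin{equation}\label{eq:apr}
\|v\|_{X_\omega(J)}+\|f(v)\|_{W_\omega(J)}\le C(K,\kappa)\|v[0]\|_\omega .
\end{equation}
If $\tilde v$ is another strong solution with $\|\tilde v\|_{Z(J)}\le K$, then
\begin{equation}\label{eq:stab}
\|v-\tilde v\|_{S(J)}\le C(K)\|v[0]-\tilde v[0]\|_{\dot\HH^\nu}.
\end{equation}
If $\|v\|_{Z(I)}<\infty$, then $I=\R$. In this case, if $v[0]\in\HH^s$ with $s_c\le s<s^*$, then $v[\cdot]$ is continuous and bounded in $\HH^s$ and $v$ scatters in $\HH^s$.
\end{proposition}

\begin{proof}
Write $\|v\|=\|v\|_{Y_{\omega_c}}+\|v\|_Z$. Given $\eta>0$, the linear solution has norm at most $\eta$ on a short interval, since $a,q<\infty$. By \eqref{eq:strw}, \eqref{eq:Z} and \eqref{eq:tame}, the Duhamel map sends the ball $\|v\|\le2\eta$ into the ball of radius $\eta+C\eta^p$. By \eqref{eq:str} and \eqref{eq:diff}, for small $\eta$ it is a contraction for the $L^aL^b$ distance, in which the ball is complete. The fixed point lies in $X_{\omega_c}$, and it is continuous in $\HH^{s_c}$ because $f(v)\in W_{\omega_c}$.

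Now split $J$ into a number of intervals, depending only on $K$ and $\kappa$, on which the $Z$ norms are small. On each of them the nonlinear term can be absorbed. With \eqref{eq:str} and \eqref{eq:diff} this gives \eqref{eq:stab}, and hence uniqueness. With \eqref{eq:strw} and \eqref{eq:tame} it gives \eqref{eq:apr} for the weights $\min\{\omega,L\omega_c\}$, which are admissible uniformly in $L$ and give finite norms on compact intervals. Let $L\to\infty$.

If $\|v\|_{Z(I)}<\infty$, then $f(v)\in W_{\omega_c}(I)$. By \eqref{eq:strw} the Duhamel integral converges in $\HH^{s_c}$ at both ends of $I$, so no end can be finite. The last assertion follows in the same way with $\omega=\lambda^{s-\nu}$.
\end{proof}

\begin{remark}\label{rem:cone}
Uniqueness of strong solutions does not use \eqref{eq:H}, holds also on $\R^n$, and can be localized. Suppose the data of $v$ and $\tilde v$ agree on a ball in $\Omega$, and let $\Gamma$ be the backward light cone with that base. In $\Gamma$, the difference $v-\tilde v$ equals the solution of $\square w=\one\Gamma(f(\tilde v)-f(v))$, $w[0]=0$. Then \eqref{eq:str} and H\"older's inequality as in \eqref{eq:diff} give $w=0$. For bounded solutions, uniqueness in cones follows from the local energy inequality.
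\end{remark}

\section{The global radial solution}\label{sec:rad}

From now on $\gamma=\frac{n-1}2$ and $c_\gamma=\gamma(\gamma-1)\ge0$. If $u$ is radial and $r=|x|$, the function $\phi=r^\gamma u$ satisfies
\begin{equation}\label{eq:1d}
\phi_{tt}-\phi_{rr}+c_\gamma r^{-2}\phi=r^\gamma\square u .
\end{equation}

\begin{lemma}\label{lem:mor}
Let $p>p_{cr}$. Let $u$ be a radial solution of the Dirichlet problem $\square u=F\in L^1_{loc}(I;L^2)$, with $u[\cdot]\in C(I;\dot\HH^1)$, and put $A=\sup_I\|u[t]\|_{\dot\HH^1}$. Then
\[
\|u\|_{L^\infty(I\times\Omega)}+\|u\|_{Z(I)}\lesssim A+\|F\|_{L^1_IL^2}.
\]
If $F=-f(u)$, the last term can be dropped.
\end{lemma}

\begin{proof}
We may assume that $I$ is compact. Integration by parts gives $\int_1^\infty(\phi_r^2+c_\gamma r^{-2}\phi^2)\,dr=\int_1^\infty u_r^2r^{n-1}dr$, so $\phi_t$ and $\phi_r$ are $O(A)$ in $L^2(1,\infty)$.

Fix $0<\kappa<\min\{1,q(s_c-1)\}$ and put $h=1-\frac12r^{-\kappa}$. Since $rh'\le\kappa h$, the functions $hr^{-2}$ and $hr^{-\gamma(p-1)}$ are decreasing; note that $\gamma(p-1)>2$. Multiplying \eqref{eq:1d} by $h\phi_r$, we get for regular solutions
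\[
\frac d{dt}\int h\phi_t\phi_r+\frac12\int h'(\phi_t^2+\phi_r^2)+\frac14\phi_r(t,1)^2-\frac{c_\gamma}2\int(hr^{-2})'\phi^2=\int h\phi_rr^\gamma F,
\]
with integrals over $r>1$. Put $M(t)^2=\int r^{-1-\kappa}\phi_r^2\,dr$. Dropping nonnegative terms and using density, we obtain for all $u$ as in the statement
\[
\frac\kappa4\int_IM(t)^2dt\le CA^2+\int_I\!\int h\phi_rr^\gamma F\,dr\,dt .
\]
The last term is $O(A\|F\|_{L^1L^2})$. If $F=-f(u)$, the inner integral equals $\frac1{p+1}\int(hr^{-\gamma(p-1)})'|\phi|^{p+1}dr\le0$.

Since $\phi(t,1)=0$, the Cauchy--Schwarz inequality gives $|\phi|\lesssim r^{1/2}A$ and $|\phi|\le r^{1+\kappa/2}M(t)$. The first bound yields $|u|\lesssim A$. Together they yield
\[
|u(t,r)|\lesssim A^{1-\frac2q}M(t)^{\frac2q}\,r^{-\frac{n-2}2+\frac{1+\kappa}q}.
\]
By \eqref{eq:rel} and the choice of $\kappa$, this power of $r$ lies in $L^\rho(\Omega)$. The bound in $Z$ follows.
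\end{proof}

\subsection{Proof of Proposition \ref{pro:rad}}
Radial functions of $\dot H^1_0(\Omega)$ lie in $L^{\frac{2n}{n-2}}\cap L^\infty$. So the energy is finite and $f(u)\in C(I;L^2)$. The linear energy identity, together with $\frac d{dt}\int|u|^{p+1}=(p+1)\int f(u)u_t$, shows that $E$ is constant. Now apply Lemma \ref{lem:mor}. \qed

\section{Global quasiradial solutions}\label{sec:quasi}

\subsection{Proof of Theorem \ref{the:main}}
The maximal solution $u$ is radial, by uniqueness. By Propositions \ref{pro:rad} and \ref{pro:loc} it is global, and $K=\|u\|_{Z(\R)}\lesssim E^{1/2}$.

Fix $s_1\in(s_c,s^*)$. The weights
\[
\omega_\mu(\lambda)=\lambda^{s_c-\nu}\min\{1,\lambda/\mu\}^{s_1-s_c}
\]
are admissible, with $\kappa$ independent of $\mu$. Put
\[
\delta_\mu=\mu^{s_c-\nu}\|v[0]-u[0]\|_{\dot\HH^\nu}+\|v[0]\|_{\omega_\mu}.
\]
Let $C_0\ge1$ bound all the $P_{\le\mu}$ on $L^\rho$. Suppose that $\|v\|_{Z(J)}\le C_0K+2$ on an interval $J\ni0$ inside the lifespan of $v$. Write
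\[
v=P_{\le\mu}u+P_{\le\mu}(v-u)+(1-P_{\le\mu})v .
\]
Since $\omega_\mu(\lambda)=\omega_c(\lambda)$ for $\lambda\ge\mu$, estimates \eqref{eq:Z}, \eqref{eq:apr} and \eqref{eq:stab} give
\[
\|v\|_{Z(J)}\le C_0K+C\mu^{s_c-\nu}\|v-u\|_{S(J)}+C\|v\|_{X_{\omega_\mu}(J)}\le C_0K+C(K)\delta_\mu .
\]
If $C(K)\delta_\mu\le1$ for some $\mu$, a continuity argument shows that $\|v\|_Z\le C_0K+1$ on the whole lifespan. Then $v$ is global, and Proposition \ref{pro:loc} gives the assertions in $\HH^s$.

To verify the condition, note that
\[
\delta_\mu\le C\mu^{s_c-\nu}\|v[0]-u[0]\|_{\HH^{s_c}}+\|u[0]\|_{\omega_\mu},
\]
and that $\|u[0]\|_{\omega_\mu}\to0$ as $\mu\to\infty$, by dominated convergence. So it suffices to choose first $\mu$ and then $\epsilon$. The same splitting into frequencies gives
\[
\sup_t\|v[t]-u[t]\|_{\HH^{s_c}}\le C(K)\bigl(\delta_\mu+\|u[0]\|_{\omega_\mu}\bigr),
\]
which proves the convergence statement. Finally, if $s>\frac n2$, then $\|v(t)\|_\infty\le\sum_\lambda\|P_\lambda v(t)\|_\infty\lesssim\|v[t]\|_{\HH^s}$ by \eqref{eq:LP}. Thus $v$ is bounded and continuous. \qed

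\begin{remark}
The perturbation may be large in high norms. If $\|v[0]\|_{\HH^{s_1}}\le A$ with $A\ge1$, then $\|v[0]\|_{\omega_\mu}\lesssim\mu^{s_c-s_1}A$. Hence $v$ is global and scatters as soon as
$\|v[0]-u[0]\|_{\dot\HH^\nu}\le c\,A^{-(s_c-\nu)/(s_1-s_c)}$,
where $c>0$ depends on $u$ only through its energy.
\end{remark}

\subsection{Proof of Theorem \ref{the:odd}}
Here $p\ge3$, so $\nu=1$, $a=q=p$ and $(\ta,\tb)=(1,2)$. We consider $t\ge0$. We use the standard local theorem \cite[Lemma 3.4]{DA} (see also \cite{ST}): for $N>\frac n2$, compatible data have a unique maximal solution in $\bigcap_kC^kH^{N+1-k}\cap C^NH^1_0$, which is unbounded if its lifespan is finite. For $j\le N$, the derivative $\partial_t^jv$ solves the Dirichlet problem with source $-\partial_t^j(v^p)\in CL^2$. By \eqref{eq:rel},
\begin{equation}\label{eq:mult}
\|g_1\cdots g_p\|_{L^1L^2}\le\|g_1\|_Z\cdots\|g_{p-1}\|_Z\|g_p\|_{L^aL^b}.
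\end{equation}

The radial solution $u$ is bounded by Proposition \ref{pro:rad}, hence global. We claim that
\begin{equation}\label{eq:ut}
\partial_t^ju\in S\cap Z\cap L^\infty_{t,x}\quad\text{on }[0,\infty),\qquad0\le j\le N .
\end{equation}
We know that $u\in Z$. The source $\partial_t^j(u^p)$ is a multiple of $u^{p-1}\partial_t^ju$, plus products of $p$ factors $\partial_t^iu$ with $i<j$. By induction and \eqref{eq:mult}, these products lie in $L^1L^2$. Splitting $[0,\infty)$ into finitely many intervals on which $\|u\|_Z$ is small, we deduce from \eqref{eq:str} that $\partial_t^ju\in S$ and $\partial_t^j(u^p)\in L^1L^2$. Lemma \ref{lem:mor} then completes the induction step.

Let $w=v-u$ and $F=v^p-u^p$. For $T$ in the lifespan of $v$ put
\[
M(T)=\sum_{j\le N/2}\bigl(\|\partial_t^jw\|_{L^\infty([0,T]\times\Omega)}+\|\partial_t^jw\|_{Z([0,T])}\bigr),\qquad
D(T)=\sum_{j\le N}\|\partial_t^jw\|_{S([0,T])}.
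\]
Constants may now depend on $u$. The functions $\partial_t^jv(0)\in H^{N+1-j}$ are polynomials in the data and their derivatives. By the Sobolev product rules, $M(0)+D(0)\lesssim\epsilon$. Moreover $M$ is continuous.

Suppose $M(T)\le\eta$, with $\eta$ small. For $j\le N$, each monomial of $\partial_t^jF$ contains a derivative of $w$, and at most one such factor has order greater than $N/2$. In \eqref{eq:mult} we put the highest derivative of $w$ in $L^aL^b$ and all other factors in $Z$. Splitting $[0,\infty)$ into finitely many intervals on which $\sum_{j\le N}\|\partial_t^ju\|_Z\le\eta$, we get from \eqref{eq:str}
\[
D(T)+\|F\|_{L^1([0,T];L^2)}\lesssim\epsilon .
\]

To recover $M$ we use the equation $\Delta\partial_t^jw=\partial_t^{j+2}w+\partial_t^jF$. By \eqref{eq:ut} and $M(T)\le\eta$, we have $|\partial_t^jF|\lesssim\sum_{i\le j}|\partial_t^iw|$ pointwise. The Dirichlet resolvent is dominated by the free one, so
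\[
\|g\|_{r'}\lesssim\|g\|_r+\|\Delta g\|_r,\qquad g|_{\partial\Omega}=0,\quad0\le\tfrac1r-\tfrac1{r'}<\tfrac2n .
\]
Start from $r=\frac{2n}{n-2}$ or from $r=b$. After $k=\lfloor\frac{n+2}4\rfloor$ steps, each costing two time derivatives, we reach $r'=\infty$. Since $N-2k\ge N/2$, this gives
\[
\sum_{j\le N/2}\|\partial_t^jw(t)\|_\infty\lesssim\sum_{j\le N}\|\partial_t^jw(t)\|_r,\qquad r\in\{\tfrac{2n}{n-2},b\}.
\]
As $L^b\cap L^\infty\subset L^\rho$ and $q=a$, we conclude that $M(T)\lesssim D(T)\lesssim\epsilon$. For small $\epsilon$ the bound $M(T)\le\eta$ therefore persists, and $v$ is bounded and global. It scatters because $v^p\in L^1L^2$. \qed

\section{Failure for the remaining powers}\label{sec:neg}

In this section $1<p\le\frac{n-3}2$ and $p$ is not an odd integer. Thus
\[
\gamma>2,\qquad c_\gamma>0,\qquad\beta:=\gamma-1-p\ge0 .
\]
We first work on $\R^n$, at unit scale.

\begin{proposition}\label{pro:unit}
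For small $\epsilon>0$ there are smooth radial data $D_\epsilon$, supported in $|x|\le5$ and $O(\epsilon)$ in every $C^K$, such that the equation $\square v+f(v)=0$ on $[0,1]\times\R^n$, with $v[0]=D_\epsilon$, has
\begin{enumerate}
\item[(i)] no solution with $|v|\le1$ if $\beta>0$, and no continuous one with $|v|\le1$ if $\beta=0$;
\item[(ii)] no strong solution with $v[\cdot]\in C([0,1];H^{s_c}\times H^{s_c-1})$ if $s_c\ge p+\frac32$.
\end{enumerate}
\end{proposition}

\subsection{Construction of the data}
We use the null coordinates $\xi=t+r-1$, $\eta=t-r+1$, in which $\partial_t^2-\partial_r^2=4\partial_\xi\partial_\eta$. The backward cone with vertex $(t,x)=(1,0)$ is $\{\xi=0\}$, and on it $\eta=2t=2-2r$. For a radial function $v$ define, for $0<r\le1$,
\[
y(r)=v(1-r,r),\qquad\Theta(r)=\bigl((\partial_t+\partial_r)(r^\gamma v)\bigr)(1-r,r).
\]
If $v$ is $C^1$ for $r>0$ and $\square v$ is continuous there, \eqref{eq:1d} gives the transport equation
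\begin{equation}\label{eq:transp}
\Theta'(r)=c_\gamma r^{\gamma-2}y(r)-r^\gamma(\square v)(1-r,r).
\end{equation}

\emph{Step 1: a linear solution.} Every $y\in C^\infty([0,\infty))$ vanishing for $r\le\frac14$ is the trace on the cone, for $r\le1$, of a smooth radial free wave supported in $|x|\le5$ at $t=0$. To see this, solve the linear Goursat problem $4\phi_{\xi\eta}+c_\gamma r^{-2}\phi=0$ in $\{\xi\ge0,\ \eta\le2\}$, with $\phi=r^\gamma y$ on $\xi=0$ and $\phi=0$ for $\eta\ge\frac32$. The solution is smooth, and its support lies in $r\ge\frac14$. Take the Cauchy data of $r^{-\gamma}\phi$ at $t=1$, cut them off between $r=3$ and $r=4$, and solve the free equation on $\R^n$ backwards. By finite speed of propagation for \eqref{eq:1d}, the resulting wave has trace $y$.

Choose first a trace $y_1\le0$, not identically zero, supported in $[\frac14,\frac12]$, and let $v_1$ be the corresponding wave. By \eqref{eq:transp}, $\Theta_1\le0$, and $\Theta_1$ is a negative constant for $r\ge\frac12$. Hence there is $\delta\in(0,\frac14)$ such that $\partial_\xi(r^\gamma v_1)<0$ on the square
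\[
Q=\{-\delta\le\xi\le0,\ 0\le\eta\le\delta\}.
\]
Let $g(\eta)=\exp(-1/(\frac\delta2-\eta))$ for $\eta<\frac\delta2$, and $g(\eta)=0$ otherwise. Let $v_2$ be a wave with $r^\gamma v_2=g(\eta)$ on the cone. Put $v_L=v_1+c_1v_2$ and $\phi_L=r^\gamma v_L$. For small $c_1>0$,
\begin{equation}\label{eq:vL}
\Theta_L\le0\ \text{ on }(0,1],\qquad\partial_\xi\phi_L<0\ \text{ on }Q,\qquad\phi_L(0,\eta)=c_1g(\eta)\ \text{ for }0\le\eta\le\delta .
\end{equation}

\emph{Step 2: a nonlinear correction.} On $Q$ consider the Goursat problem
\begin{equation}\label{eq:gour}
4\phi_{\xi\eta}=-c_\gamma r^{-2}\phi-\epsilon^{p-1}r^{\gamma(1-p)}f(\phi),\qquad\phi=\phi_L\ \text{ on }\xi=0\text{ and on }\eta=0 .
\end{equation}
It expresses that $\epsilon r^{-\gamma}\phi$ solves the nonlinear wave equation. For small $\epsilon$, Picard iteration gives a solution with $\|\phi-\phi_L\|_{C^1(Q)}\lesssim\epsilon^{p-1}$. Thus, uniformly in $\epsilon$,
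\begin{equation}\label{eq:low}
\phi_\xi\le-c<0,\qquad\phi\gtrsim g(\eta)+|\xi|\qquad\text{on }Q .
\end{equation}

We claim that $|\partial_\eta^j\phi|\lesssim_{j,\vartheta}\phi^{1-\vartheta}$ on $Q\cap\{\xi<0\}$, for all $j\ge0$ and $0<\vartheta<1$. The analogous bounds hold for $g$. Suppose the claim holds up to order $j$. Taking $\vartheta$ small, the chain rule shows that $\partial_\eta^jf(\phi)$ is bounded. Differentiating \eqref{eq:gour} $j$ times in $\eta$ and integrating from $\xi=0$, we obtain
\[
|\partial_\eta^{j+1}\phi|\lesssim|g^{(j+1)}(\eta)|+|\xi|\lesssim\phi^{1-\vartheta}.
\]
This proves the claim. In particular all pure $\eta$ derivatives of $\phi$ and of $f(\phi)$ are bounded.

On the triangle $Q_0=\{0\le\eta\le-\xi\le\delta\}$ we have $\phi\gtrsim1$, by \eqref{eq:low}. There the pure $\xi$ derivatives are bounded by induction, integrating \eqref{eq:gour} from $\eta=0$. The mixed derivatives are then bounded by the equation. So $\phi$ is bounded in $C^K(Q_0)$ for each $K$.

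The difference $\phi-\phi_L$ solves the linear Goursat problem with zero data and source $-\epsilon^{p-1}r^{\gamma(1-p)}f(\phi)$. The same two inductions give
\[
\|\phi-\phi_L\|_{C^K(Q_0)}\lesssim_K\epsilon^{p-1}.
\]
The segment $\{t=0,\ 1-\delta\le r\le1\}$ is a side of $Q_0$. Take the Cauchy data of $\epsilon r^{-\gamma}(\phi-\phi_L)$ on it. Extend them to $r>1$ by Seeley's operator, and multiply by a cutoff which is supported in $(1-\delta,2)$ and equals $1$ on $[1-\frac34\delta,1]$. Adding $\epsilon v_L[0]$, we obtain $D_\epsilon$, and
\begin{equation}\label{eq:data}
\|D_\epsilon-\epsilon v_L[0]\|_{C^K}\lesssim_K\epsilon^p .
\end{equation}

Let $v$ be a solution as in Proposition \ref{pro:unit}(i) or (ii). By Remark \ref{rem:cone}, $v$ is radial and supported in $|x|\le6$. By uniqueness for the one dimensional equation, $v=\epsilon r^{-\gamma}\phi$ on $\{t\ge0,\ \xi\le0,\ \eta\le\frac34\delta\}$. Consequently
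\begin{equation}\label{eq:J}
y>0\ \text{ on }(1-\tfrac\delta4,1],\qquad y=0\ \text{ and }\ v_r(1-r,r)\le-c\epsilon\ \text{ on }J=[1-\tfrac{3\delta}8,1-\tfrac\delta4].
\end{equation}

\subsection{The amplitude at the vertex}
For $\Psi\in C_c^\infty((1,2))$ and large $\lambda$, put $t_\lambda=1-1/\lambda$. Let $K_\lambda(t,x)$ be the convolution kernel of $\Psi(|D|/\lambda)|D|^{-1}\sin((t_\lambda-t)|D|)$.

\begin{lemma}\label{lem:vert}
There are $\Psi$ and $C_*\ne0$ with the following property. Let $0\le t<1$ and $\tau=1-t$. Let $G$ be radial, with $f(G)\in L^1(\R^n)$ and $G\in C^{p+\kappa}$ on $\frac\tau2\le r\le2\tau$ for some $\kappa>0$. Then
\[
\lim_{\lambda\to\infty}\lambda^{-\beta}\int K_\lambda(t,x)f(G(x))\,dx=C_*\tau^\gamma f(G'(\tau))\,\one{\{G(\tau)=0\}}.
\]
The quantity under the limit is bounded in terms of $1/\tau$ and of the two norms just mentioned.
\end{lemma}

\begin{proof}
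The kernel is $O(\lambda^{-\infty})$ at positive distance from $|x|=\tau$. So we may insert a cutoff $\chi(r)$ supported near $\tau$ and equal to $1$ close to $\tau$. The Fourier transform of the surface measure of the sphere has an asymptotic expansion with leading term $c|z|^{-\gamma}\cos(|z|-\frac{\pi\gamma}2)$. Inserting it, we get on $\supp\chi$, for every $M$,
\[
K_\lambda(t,x)=\lambda^\gamma r^{-\gamma}\sum_{j<M}(\lambda r)^{-j}k_j(\lambda(r-\tau))+O(\lambda^{\gamma-M});
\]
the terms with phase $r+\tau$ are part of the error. The $k_j$ are Schwartz functions whose Fourier transforms vanish near $0$, and
\[
k_0(z)=c\int\Psi(\zeta)\zeta^{\gamma-1}\sin\bigl(\tfrac{\pi\gamma}2-\zeta-\zeta z\bigr)d\zeta,\qquad c\ne0 .
\]
Up to a constant factor and a negligible error, the quantity under the limit is therefore
\[
\sum_{j<M}\lambda^{p-j}\int k_j(z)\,\bigl(\chi r^{\gamma-j}f(G)\bigr)(\tau+z/\lambda)\,dz .
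\]
All moments of $k_j$ vanish, and the derivative of $\chi f(G)$ of order $\lceil p\rceil-1$ is H\"older with exponent $p+1-\lceil p\rceil$. Taylor's formula shows that each integral is $O(\lambda^{-p})$, which is the uniform bound.

If $G(\tau)\ne0$, we take $\supp\chi$ so small that $\chi f(G)\in C^{p+\kappa}$, and the limit is $0$. If $G(\tau)=0$, then $\lambda^pf(G(\tau+z/\lambda))\to f(G'(\tau))f(z)$, with the bound $C|z|^p$ on $\supp\chi$. So the limit is $\tau^\gamma f(G'(\tau))\int k_0f\,dz$.

For $\zeta>0$, the sine transform of the odd function $f$ is $2\Gamma(p+1)\cos(\frac{\pi p}2)\zeta^{-p-1}$. Thus $\int k_0f\,dz$ is a nonzero multiple of
\[
\cos\frac{\pi p}2\int\Psi(\zeta)\zeta^{\beta-1}\cos\bigl(\tfrac{\pi\gamma}2-\zeta\bigr)d\zeta .
\]
The first factor is not zero because $p$ is not an odd integer. We choose $\Psi$ so that the second is not zero.
\end{proof}

\subsection{Proof of Proposition \ref{pro:unit}}
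We start with (ii). The solution is radial and bounded in $H^{p+3/2}$, so it is bounded in $C^{p+\kappa}$ away from $r=0$. Also $f(v)$ is bounded in $L^1$, by Sobolev embedding and compact support. Let $t_1=\frac38\delta$, and let $\tilde v$ be the free wave with $\tilde v[t_1]=v[t_1]$. Since the data $D_\epsilon$ are smooth, Duhamel's formula gives
\[
\Psi(|D|/\lambda)\tilde v(t_\lambda,0)=O(\lambda^{-\infty})-\int_0^{t_1}\!\!\int K_\lambda f(v)\,dx\,dt .
\]
The left side is $o(\lambda^{\frac n2-p-\frac32})=o(\lambda^\beta)$, by the Cauchy--Schwarz inequality. By Lemma \ref{lem:vert} and \eqref{eq:J}, the right side divided by $\lambda^\beta$ tends to $-C_*\int_Jr^\gamma f(v_r(1-r,r))\,dr\ne0$. This is a contradiction.

We turn to (i), and suppose that $|v|\le1$. Let $k$ be the integer with $p-1\le k<p$, and put $z=v-\epsilon v_L$.

\emph{Regularity.} Since $f\in C^k$, Moser's inequality and induction show that $v[\cdot]\in C([0,1];H^{k+1}\times H^k)$. Expand the derivatives of $f(\epsilon v_L+z)$ of order at most $k$ by the chain rule. The terms containing a derivative of $z$ are $O(\|z\|_{H^k})$ in $L^2$, by the Gagliardo--Nirenberg inequalities and $|z|\le2$. The other terms are pointwise $O(\epsilon^j(\epsilon+|z|)^{p-j})=O(\epsilon^p+|z|)$, with $0\le j\le k$. Thus $\|f(v)\|_{H^k}\lesssim\epsilon^p+\|z\|_{H^k}$. By \eqref{eq:data} and Gronwall's lemma,
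\begin{equation}\label{eq:z}
\sup_{0\le t\le1}\|z[t]\|_{H^{k+1}\times H^k}\lesssim\epsilon^p .
\end{equation}
If $p\ge\frac32$, then $v$ is bounded in $H^p$. By Proposition \ref{pro:comp} so is $f(v)$, and hence $v$ is bounded in $H^{p+1}$. If $p<\frac32$, then $v$ is bounded in $H^2$. In both cases $v(t)\in C^{p+\kappa}$ for $r>0$, and Proposition \ref{pro:comp} gives $\|P_\mu f(v(t))\|_2\lesssim\mu^{-p-1/2}$.

\emph{The limit at the vertex.} By the last bound and Plancherel's theorem,
\[
\Bigl|\int K_\lambda(t,x)f(v(t,x))\,dx\Bigr|\lesssim\lambda^{\frac n2-1}\lambda^{-p-\frac12}=\lambda^\beta,\qquad0\le t\le t_\lambda .
\]
Duhamel's formula, Lemma \ref{lem:vert} and dominated convergence now give
\begin{equation}\label{eq:lim}
\lim_{\lambda\to\infty}\lambda^{-\beta}\Psi(|D|/\lambda)v(t_\lambda,0)=-C_*A,\qquad A=\int_{\{y=0\}}f(v_r(1-r,r))\,r^\gamma dr .
\end{equation}
If $\beta>0$, the limit is zero because $v$ is bounded. If $\beta=0$ and $v$ is continuous, it is zero because $v$ is uniformly continuous and the kernel of $\Psi(|D|)$ has mean zero. So it suffices to prove that $A<0$ for small $\epsilon$. The point is to exclude cancellation from other zeros of $y$, especially near the vertex.

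\emph{The sign of $A$.} We use the radial inequality $|G(x)|\lesssim|x|^{s-n/2}\|G\|_{\dot H^s}$, valid for $\frac12<s<\frac n2$ \cite{CO}. With $s=1$, applied to $v_t$ and $v_r$, it shows that $\Theta(r)\to0$ as $r\to0$. With $s=k+1<\frac n2$ and \eqref{eq:z}, it gives
\[
|y-\epsilon y_L|\lesssim\min\{1,\epsilon^pr^{k+\frac12-\gamma}\},
\]
where $y_L$ is the trace of $v_L$. Integrate \eqref{eq:transp} from $0$, for $v$ and for $\epsilon v_L$, and use $|f(y)|\lesssim\epsilon^p+|y-\epsilon y_L|$. For $\Xi=r^{-\gamma}(\Theta-\epsilon\Theta_L)$ we obtain
\[
|\Xi(r)|\lesssim\min\{r^{-1},\epsilon^pr^{k-\frac12-\gamma}\}.
\]
Using the first bound $p-1$ times and the second once, we find $\epsilon^{-p}|\Xi|^pr^\gamma\lesssim r^{k+\frac12-p}\le r^{-1/2}$. The second bound alone shows that $\epsilon^{-p}|\Xi|^p\to0$ pointwise as $\epsilon\to0$. By dominated convergence,
\[
\int_0^1|\Xi|^pr^\gamma dr=o(\epsilon^p),
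\]
uniformly with respect to the solution.

Almost everywhere on $\{y=0\}$ we have $0=y'=v_r-v_t$. At these points $2v_r=r^{-\gamma}\Theta\le\Xi$, because $\Theta_L\le0$ by \eqref{eq:vL}. Since $f$ is increasing, $f(v_r)\le|\Xi|^p$ there. On $J$ we use \eqref{eq:J} instead. Altogether
\[
A\le-c\epsilon^p+o(\epsilon^p)<0
\]
for small $\epsilon$, which contradicts \eqref{eq:lim}. \qed

\subsection{Proof of Theorem \ref{the:neg}}
Choose $x_j\to x_*\in B$ and $\ell_j\to0$ so that the balls $B(x_j,10\ell_j)$ are disjoint and lie in $B$. Let the data be the sum over $j$ of the pairs
\[
\Bigl(\ell_j^{-\frac2{p-1}}D_{\epsilon_j,0}\bigl(\tfrac{x-x_j}{\ell_j}\bigr),\ \ell_j^{-\frac2{p-1}-1}D_{\epsilon_j,1}\bigl(\tfrac{x-x_j}{\ell_j}\bigr)\Bigr),\qquad D_\epsilon=(D_{\epsilon,0},D_{\epsilon,1}).
\]
If $\epsilon_j\to0$ fast enough, the sum belongs to $C_c^\infty(B)^2$ and is as small as we wish in $C^K$.

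Suppose that $v$ is a solution of one of the excluded kinds. For large $j$, the function
\[
v_j(t,x)=\ell_j^{\frac2{p-1}}v(\ell_jt,x_j+\ell_jx)
\]
solves the equation for $0\le t\le1$, $|x|<10-t$, with data $D_{\epsilon_j}$. By Remark \ref{rem:cone} it vanishes for $6<|x|<9$. Hence it extends by zero to a solution on $[0,1]\times\R^n$.

In case (i), $v$ is bounded near $(0,x_*)$, so $|v_j|\le1$ for large $j$; moreover $v_j$ is continuous if $v$ is. In case (ii), $v_j$ is a strong solution with $v_j[\cdot]\in C([0,1];H^{s_c}\times H^{s_c-1})$. Both alternatives contradict Proposition \ref{pro:unit}. Only the data in $B$ were used. \qed

\begin{thebibliography}{99}

\bibitem{BM} G.~Bourdaud and Y.~Meyer. Fonctions qui op\`erent sur les espaces de Sobolev. {\em J. Funct. Anal.}, 97:351--360, 1991.

\bibitem{BrM} H.~Brezis and P.~Mironescu. Gagliardo--Nirenberg, composition and products in fractional Sobolev spaces. {\em J. Evol. Equ.}, 1:387--404, 2001.

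\bibitem{Bu} N.~Burq. Global Strichartz estimates for nontrapping geometries: about an article by H.~Smith and C.~Sogge. {\em Comm. Partial Differential Equations}, 28:1675--1683, 2003.

\bibitem{CIP} M.~Cadiot, A.~D.~Ionescu and S.~Palasek. Finite-time blow-up for the real-valued defocusing energy-supercritical NLW. arXiv:2610.06678, 2026.

\bibitem{CDW} T.~Cazenave, F.~Dickstein and F.~B.~Weissler. Non-regularity in H\"older and Sobolev spaces of solutions to the semilinear heat and Schr\"odinger equations. {\em Nagoya Math. J.}, 226:44--70, 2017.

\bibitem{CO} Y.~Cho and T.~Ozawa. Sobolev inequalities with symmetry. {\em Commun. Contemp. Math.}, 11:355--365, 2009.

\bibitem{DA} P.~D'Ancona. On the supercritical defocusing NLW outside a ball. arXiv:1912.13216, 2019.

\bibitem{DY} T.~Duyckaerts and J.~Yang. Scattering to a stationary solution for the superquintic radial wave equation outside an obstacle. {\em Ann. Inst. Fourier}, 71:1845--1884, 2021.

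\bibitem{Ka} D.~Kateb. On the boundedness of the mapping $f\mapsto|f|^\mu$, $\mu>1$, on Besov spaces. {\em Math. Nachr.}, 248/249:110--128, 2003.

\bibitem{KVZ} R.~Killip, M.~Visan and X.~Zhang. Riesz transforms outside a convex obstacle. {\em Int. Math. Res. Not.}, 5875--5921, 2016.

\bibitem{Le} G.~Lebeau. Perte de r\'egularit\'e pour les \'equations d'ondes sur-critiques. {\em Bull. Soc. Math. France}, 133:145--157, 2005.

\bibitem{LS} H.~Lindblad and C.~D.~Sogge. On existence and scattering with minimal regularity for semilinear wave equations. {\em J. Funct. Anal.}, 130:357--426, 1995.

\bibitem{Me} J.~Metcalfe. Global Strichartz estimates for solutions to the wave equation exterior to a convex obstacle. {\em Trans. Amer. Math. Soc.}, 356:4839--4855, 2004.

\bibitem{MS} J.~Metcalfe and C.~D.~Sogge. Long-time existence of quasilinear wave equations exterior to star-shaped obstacles via energy methods. {\em SIAM J. Math. Anal.}, 38:188--209, 2006.

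\bibitem{PT} B.~Pineau and M.~A.~Taylor. On the optimal Sobolev threshold for evolution equations with rough nonlinearities. arXiv:2505.14966, 2025.

\bibitem{SWZ} F.~Shao, D.~Wei and Z.~Zhang. On blow-up for the supercritical defocusing nonlinear scalar wave equation. arXiv:2610.19757, 2026.

\bibitem{SS94} J.~Shatah and M.~Struwe. Well-posedness in the energy space for semilinear wave equations with critical growth. {\em Internat. Math. Res. Notices}, 303--309, 1994.

\bibitem{ST} Y.~Shibata and Y.~Tsutsumi. On a global existence theorem of small amplitude solutions for nonlinear wave equations in an exterior domain. {\em Math. Z.}, 191:165--199, 1986.

\bibitem{SmS} H.~F.~Smith and C.~D.~Sogge. Global Strichartz estimates for nontrapping perturbations of the Laplacian. {\em Comm. Partial Differential Equations}, 25:2171--2183, 2000.

\bibitem{Tao} T.~Tao. Global regularity of wave maps II. Small energy in two dimensions. {\em Comm. Math. Phys.}, 224:443--544, 2001.

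\bibitem{Xu} G.~Xu. Sharp global well-posedness for the defocusing nonlinear wave equation outside a ball with radial data. arXiv:2611.30302, 2026.

\end{thebibliography}

\end{document}
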